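\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\swapnumbers
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{Kummer type Calabi-Yau manifolds from one lattice triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Burek's theorem that the quotient
$E_6^n/\ZZ_6^{n-1}$, where $E_6$ is the elliptic curve with an automorphism
of order $6$, has a crepant resolution which is a Calabi-Yau manifold. The
proof uses no induction on $n$, no list of singularities and no computation
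in charts. It also covers the orders $2$, $3$ and $4$, due to Cynk and Hulek.
\end{abstract}
\maketitle

\section{Introduction}

S.~Cynk and K.~Hulek (\cite{CH}) extended the Kummer construction to all
dimensions, starting from elliptic curves with an automorphism of order $2$,
$3$ or $4$. The remaining order $6$ was settled by D.~Burek
(\cite[Thm.~3.3]{Bu}, see also \cite{Bu2}). His proof adds one elliptic curve
at a time. It resolves four types of cyclic quotient singularities, checks in
six charts for each type that a list of conditions on fixed loci survives,
and uses results of \cite{CH} at the other singular points.

In this note we construct the resolution directly. The quotient is a cyclic
cover of $(\PP^1)^n$ with equation $t^6=f_1f_2^2f_3^3$. If $f_1,f_2,f_3$ are
replaced by independent variables $u_1,u_2,u_3$, this equation defines a
toric threefold which does not depend on $n$ and is resolved by triangulating
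a triangle. We let the resolved threefold vary in a bundle over $(\PP^1)^n$
and blow up until the three functions $f_j/u_j$ become morphisms. The
Calabi-Yau manifold is then found in the fibre over $(1,1,1)$. The torus
action shows that this fibre is smooth, and adjunction gives its canonical
class.

Two ingredients are borrowed. Crepant resolution of Gorenstein toric
threefolds is classical (\cite[Ch.~11]{CLS}), and our triangle, that of
$\frac16(1,2,3)$, is one of the cases met in \cite{Bu}. The blow-ups of
Lemma \ref{sep} were used for a single hypersurface by M.~Sheng, J.~Xu and
K.~Zuo (\cite[\S2.2]{SXZ}), who resolved cyclic covers with a \emph{reduced}
normal crossing branch divisor; see also \cite{PS}. What we add is the toric
bundle, which absorbs the multiplicities and removes the local computations.
It was suggested by the ``chimney'' construction of unimodular triangulations
(\cite{DHZ}, \cite{HPPS}). No result of the research papers cited here is
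used in the proofs.

\section{Kummer type quotients as cyclic covers}\label{setup}

We work over $\CC$. A \emph{Calabi-Yau manifold} is a smooth projective
variety $X$ with $K_X\sim0$ and $h^{k,0}(X)=0$ for $0<k<\dim X$. We write
$\zeta_d$ for a primitive $d$-th root of unity and $G_{d,n}$ for the kernel
of the summation map $\ZZ_d^n\to\ZZ_d$.

The elliptic curve $E_6\colon y^2=x^3+1$ has the automorphism
$\phi(x,y)=(\zeta_3x,-y)$ of order $6$. Thus $\ZZ_6^n$ and its subgroup
$G_{6,n}$ act on $E_6^n$, factor by factor. The function $s=x^3$ is invariant
and has degree $6$, so it identifies $E_6/\langle\phi\rangle$ with $\PP^1$.
The function $h=xy$ satisfies
$$\phi^*h=-\zeta_3h,\qquad h^6=s^2(s+1)^3,$$
and $-\zeta_3$ is a primitive sixth root of unity. Hence $G_{6,n}$ is exactly
the stabiliser of $h_1\cdots h_n$ in $\ZZ_6^n$, where the index refers to the
factor. By Galois theory $E_6^n/G_{6,n}$ is the normalisation of $(\PP^1)^n$
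in the field $\CC(s_1,\ldots,s_n,h_1\cdots h_n)$. Write
$s_i=\alpha_i/\beta_i$ in homogeneous coordinates. Then $E_6^n/G_{6,n}$ is
the normalisation of the irreducible hypersurface
\begin{equation}\label{six}
t^6=f_1f_2^2f_3^3,\qquad
f_1=\prod_{i=1}^n\beta_i,\quad f_2=\prod_{i=1}^n\alpha_i,\quad
f_3=\prod_{i=1}^n(\alpha_i+\beta_i),
\end{equation}
in the total space of $\OO(1,\ldots,1)$.

\section{Cyclic covers with three branch multiplicities}

Let $M$ be a smooth variety and let $\psi_1,\ldots,\psi_r$ be non-zero
rational functions on $M$. Denote by $A_j$ and $B_j$ the divisors of zeros
and of poles of $\psi_j$, and put $A=\sum A_j$, $B=\sum B_j$. On a blow-up
$M'$ of $M$, the divisors of zeros and poles of the same functions will carry
a prime.

\begin{Lem}\label{sep}
Suppose that $A$ is reduced and has no common component with $B$, and that
the support of $A+B$ has simple normal crossings. Then there is a composition
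of blow-ups $\mu\colon M'\to M$ such that $M'$ is smooth, every $\psi_j$ is a
morphism $M'\to\PP^1$, and
$$K_{M'}+B'\sim\mu^*(K_M+B).$$
Each centre lies over $A$ and is the intersection of a component of the zeros
with a component of the poles.
\end{Lem}

\begin{proof}
Suppose that a component $P$ of $A_j$ meets a component $Q$ of $B_j$. Let
$\mu$ be the blow-up of $P\cap Q$, with exceptional divisor $F$. The order of
$\psi_k$ along $F$ is $\delta_{jk}-\operatorname{mult}_QB_k\leq0$. Therefore
$A_k'$ is the strict transform of $A_k$, and
$$B_k'=\mu^*B_k-\delta_{jk}F,\qquad K_{M'}\sim\mu^*K_M+F.$$
So the hypotheses hold again on $M'$, and $K_{M'}+B'\sim\mu^*(K_M+B)$.

The strict transform of $P$ is isomorphic to $P$, and $B_j'$ cuts out on it
the effective divisor $B_j|_P-(P\cap Q)$. Hence finitely many such steps make
$P$ disjoint from the poles of $\psi_j$, and later steps keep it so. No step
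creates a new component of $A$, so we can treat the components one after
another. In the end no $\psi_j$ has zeros meeting its poles, so every
$\psi_j$ is a morphism.
\end{proof}

Now let $Y$ be a smooth projective variety and let $a,b$ be positive divisors
of an integer $d\geq2$. Assume that:
\begin{enumerate}
\item $D_1,D_2,D_3$ are effective divisors on $Y$, possibly zero, whose sum
$D$ is reduced and has simple normal crossings;
\item $L$ is a divisor with $dL\sim D_1+aD_2+bD_3$;
\item the hypersurface $S=\{t^d=f_1f_2^af_3^b\}$ in the total space of
$\OO(L)$ is irreducible, where $f_j$ is a section of $\OO(D_j)$ defining
$D_j$.
\end{enumerate}
Let $Z$ be the normalisation of $S$ and $\rho\colon Z\to Y$ the projection.

\begin{Pro}\label{cover}
We have $K_Z\sim\rho^*(K_Y+D-L)$, and $Z$ has a projective crepant resolution
$\pi\colon\widetilde Z\to Z$. The automorphism $t\mapsto\zeta_dt$ lifts to
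$\widetilde Z$.
\end{Pro}

\begin{proof}
\emph{The triangle.} Let $T=(\CC^*)^3$ have coordinates $(u_2,u_3,t)$, and
define the character $u_1$ by
$$t^d=u_1u_2^au_3^b.$$
The cone on which the characters $u_1,u_2,u_3$ are non-negative is spanned by
the lattice triangle with vertices
$$(0,0,1),\qquad(d/a,0,1),\qquad(0,d/b,1),$$
and $u=(u_1,u_2,u_3)$ is a finite map from its affine toric variety to
$\CC^3$. Perform star subdivisions at all lattice points of the triangle, in
any order; each gives a projective morphism (\cite[\S11.1]{CLS}). The
resulting triangles contain no lattice points except their vertices, so they
are unimodular by Pick's formula. We obtain a smooth toric threefold $R$ with
a projective morphism $u\colon R\to\CC^3$. All ray generators have last
coordinate $1$, so $\dv(t)$ is the reduced boundary $R\setminus T$.

\smallskip
\emph{The bundle.} The transition functions of $\OO(D_2)$, $\OO(D_3)$,
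$\OO(L)$ form a cocycle with values in $T$. Let $p\colon M\to Y$ be the
associated bundle with fibre $R$. Since $T$ is commutative, it acts on $M$
fibrewise. The functions $u_j$ and $t$ become sections of $p^*\OO(D_j)$ and
$p^*\OO(L)$, and $u$ becomes a morphism from $M$ to the total space $V$ of
$\bigoplus_j\OO(D_j)$. This morphism is projective, because a $T$-invariant
$u$-ample divisor on $R$ defines a $u$-ample divisor on $M$. The invariant
$3$-form of $T$ has simple poles along $R\setminus T$, so
$$K_M\sim p^*K_Y-\dv(t)\sim p^*(K_Y-L).$$

Consider the rational functions $\psi_j=f_j/u_j$ on $M$, for $j=1,2,3$. Here
$A_j=p^*D_j$ and $B_j=\dv(u_j)\sim p^*D_j$. Locally over $Y$ the variety $M$
is a product, with $A$ coming from the base and $B$ from the boundary of $R$.
Thus Lemma \ref{sep} applies. It gives $\mu\colon M'\to M$ and a morphism
$\psi=(\psi_1,\psi_2,\psi_3)\colon M'\to(\PP^1)^3$, with
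\begin{equation}\label{can}
K_{M'}+B'\sim\mu^*p^*(K_Y+D-L).
\end{equation}

\smallskip
\emph{The fibre.} Put $W=\psi^{-1}(1,1,1)$. The connected group $T$
multiplies each $\psi_j$ by constants, so at every stage it preserves each
component of the zeros and poles. It therefore preserves the centres of the
blow-ups and acts on $M'$. For $x\in W$ and $\tau\in T$ we have
$\psi(\tau x)=u(\tau)^{-1}$. As $u\colon T\to(\CC^*)^3$ is \'etale, $\psi$ is
a submersion at $x$. Hence $W$ is smooth and has trivial normal bundle. It is
also disjoint from the poles $B'$, so adjunction and \eqref{can} show that
$K_W$ is the pull-back of $K_Y+D-L$.

On $W$ we have $u_j=f_j$. So $W$ is closed in the preimage of the section
$(f_1,f_2,f_3)$ of $V$ under the projective morphism $M'\to V$. In particular
$W$ is projective. Moreover $t$ defines a morphism $W\to S$. Over
$Y\setminus D$ this is an isomorphism: nothing was blown up there, and the
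inverse sends a point $t$ of $S$ to the point $(f_2,f_3,t)$ of the torus in
the fibre of $M$.

Let $\widetilde Z$ be the connected component of $W$ containing this open
part of $S$. Being smooth, it maps to the normalisation of $S$ by a
birational morphism $\pi\colon\widetilde Z\to Z$, and we have shown that
$$K_{\widetilde Z}\sim\pi^*\rho^*(K_Y+D-L).$$
Applying $\pi_*$ gives $K_Z\sim\rho^*(K_Y+D-L)$. Thus $K_Z$ is Cartier and
$\pi$ is crepant. Finally, $(1,1,\zeta_d)\in T$ lies in the kernel of $u$, so
it preserves $W$ and $\widetilde Z$. It is the required lift.
\end{proof}

Burek's theorem follows at once.

\begin{Thm}\label{main}
For every $n\geq1$ the quotient $E_6^n/G_{6,n}$ has a projective crepant
resolution $X_{6,n}$, and $X_{6,n}$ is a Calabi-Yau manifold of dimension
$n$.
\end{Thm}

\begin{proof}
Apply Proposition \ref{cover} to \eqref{six}, with $Y=(\PP^1)^n$ and
$(d,a,b)=(6,2,3)$. The divisor $D$ consists of three distinct fibres of each
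projection $Y\to\PP^1$, so it is reduced and has simple normal crossings.
Since $K_Y\sim-2L$ and $D\sim3L$, we have $K_Y+D-L\sim0$. Hence
$X_{6,n}:=\widetilde Z$ has trivial canonical class.

Pull-back along the dominant rational map $E_6^n\dashrightarrow X_{6,n}$
embeds $H^{k,0}(X_{6,n})$ in the $G_{6,n}$-invariant part of
$H^{k,0}(E_6^n)$. The forms $\bigwedge_{i\in I}dx_i/y_i$ with $|I|=k$ are a
basis of $H^{k,0}(E_6^n)$ consisting of eigenvectors. If $0<k<n$, choose
$i\in I$ and $l\notin I$. The element acting by $\phi$ on the $i$-th factor
and by $\phi^{-1}$ on the $l$-th multiplies this form by $-\zeta_3\neq1$.
Hence $h^{k,0}(X_{6,n})=0$.
\end{proof}

\begin{Rem}
In \cite{Bu} the triangulation of $\frac16(1,2,3)$ has to be chosen with
care, so that the induction can continue. Here the choice is irrelevant. The
number three of multiplicities matters only for Pick's formula, as a lattice
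tetrahedron with no lattice points except its vertices need not be
unimodular.
\end{Rem}

\section{Products of Calabi-Yau manifolds}

The same argument applies to other orders and to factors of higher dimension.
Let $d\geq2$ have at most three positive divisors smaller than $d$; this
includes $d=2,3,4,6$. Let $X_1,\ldots,X_n$ be Calabi-Yau manifolds with
volume forms $\omega_i$ and automorphisms $\phi_i$ of order $d$ such that
\begin{itemize}
\item $\phi_i^*\omega_i=\zeta_d\,\omega_i$,
\item $\Fix(\phi_i^k)$ is a divisor, possibly empty, for $0<k<d$.
\end{itemize}

\begin{Pro}\label{prod}
The variety $Z=(X_1\times\ldots\times X_n)/G_{d,n}$ has a projective crepant
resolution. It is a Calabi-Yau manifold, and $\phi_1$ induces on it an
automorphism of order $d$ which multiplies the volume form by $\zeta_d$.
\end{Pro}

\begin{proof}
Consider a point of $X_i$ whose stabiliser has order $d/w>1$. By our
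assumptions the generator $\phi_i^w$ acts in suitable local coordinates as
$(z_1,z_2,\ldots)\mapsto(\zeta_d^wz_1,z_2,\ldots)$. So
$Y_i=X_i/\langle\phi_i\rangle$ is smooth, and the branch locus is a disjoint
union of smooth divisors $D_{i,w}$ with ramification index $d/w$.

Choose a rational function $h_i\neq0$ on $X_i$ with
$\phi_i^*h_i=\zeta_dh_i$. Its order $m$ along $z_1=0$ is congruent to $1$
modulo $d/w$. So the function $h_i^d$ on $Y_i$ has order $wm\equiv w\pmod d$
along the corresponding component of $D_{i,w}$. Along prime divisors outside
the branch locus its order is divisible by $d$. Thus on $Y=\prod Y_i$ we have
$$\dv(h_1^d\cdots h_n^d)=\sum_w w\sum_i\operatorname{pr}_i^*D_{i,w}-dL$$
for some divisor $L$, where $w$ runs over $1$ and at most two other divisors
of $d$. As in Section \ref{setup}, $Z$ is the normalisation of $Y$ in
$\CC(Y)(h_1\cdots h_n)$. So Proposition \ref{cover} gives the resolution and
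the lift of $\phi_1$.

The group $G_{d,n}$ acts freely in codimension one and preserves
$\omega_1\wedge\ldots\wedge\omega_n$. This form therefore trivialises $K_Z$,
and $\phi_1$ multiplies it by $\zeta_d$. The holomorphic forms on $\prod X_i$
are spanned by the products $\bigwedge_{i\in I}\omega_i$, so the intermediate
Hodge numbers $h^{k,0}$ vanish as in the proof of Theorem \ref{main}.
\end{proof}

\begin{Rem}
For elliptic curves the condition on fixed loci is automatic, so Proposition
\ref{prod} contains the theorem of Cynk and Hulek for $d=2,3,4$ together with
Theorem \ref{main}. The inductive step \cite[Prop.~3.1]{Bu} also admits a
factor with certain fixed components of codimension $2$ and $3$, because the
induction produces such factors. They never arise in our proof, and we do not
reprove that step.
\end{Rem}

\end{document}
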